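\documentclass[11pt]{amsart}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}

\title{Sharp lower bounds for diameters of graphs of reduced words in the classical types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G(w)$ be the graph of reduced words of an element $w$ of a Weyl group, and let $L_2(w)$ be the set of rank-two root subsystems whose positive roots are all inversions of $w$. Gaetz and Gao proved that $\diam(G(w))\geq\frac12|L_2(w)|$ for permutations. We prove that $\diam(G(w))\geq\frac13|L_2(w)|$ for all signed permutations, as conjectured by Reiner and Roichman, and we determine when equality holds. We also prove a sharp lower bound in type $D$, and an upper bound in type $A$ which implies $\diam(G(w))\leq\frac32|L_2(w)|$.
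\end{abstract}

\maketitle

\section{Introduction}
The reduced words of an element $w$ of a Coxeter group are the vertices of a graph $G(w)$, in which an edge records one use of a defining relation $s_is_j\cdots=s_js_i\cdots$. This graph is connected by a theorem of Tits \cite{tits}, so one may ask for its diameter.

For the longest permutation, Dehornoy--Autord \cite{dehornoy-autord} found the order of growth of the diameter. Reiner--Roichman \cite{reiner-roichman} computed it exactly for the longest elements in types $A$ and $B$. For general $w$ they proposed comparing the diameter with the set $L_2(w)$ of rank-two root subsystems all of whose positive roots are inversions of $w$. They conjectured \cite[Conjecture 5.9]{reiner-roichman} that
\begin{align*}
\tfrac12|L_2(w)|&\leq\diam(G(w))\leq|L_2(w)| &&\text{for } w\in S_n,\\
\tfrac13|L_2(w)|&\leq\diam(G(w))\leq|L_2(w)| &&\text{for } w\in W(B_n).
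\end{align*}
Dahlberg--Kim \cite{dahlberg-kim} verified the type $A$ bounds for several families, including the permutations avoiding $231$ and those avoiding $312$. Gaetz--Gao \cite{gaetz-gao} then proved the lower bound for all permutations and found its equality cases. In type $B$ their argument gives
\[
\tfrac14|L_2(w)|-\tfrac12N_{132\bar4}(w)-\tfrac12N_{\bar132\bar4}(w)\leq\diam(G(w)),
\]
where $N_p(w)$ counts occurrences of the signed pattern $p$, and they left the conjectured bound open. Our main result establishes it.

\begin{theorem}[Conjectured by Reiner--Roichman \cite{reiner-roichman}]
\label{thm:B}
Every signed permutation $w\in W(B_n)$ satisfies
\begin{equation}
\label{eq:B}
\tfrac13|L_2(w)|\leq\diam(G(w)).
\end{equation}
\end{theorem}

Both sides of (\ref{eq:B}) vanish when $L_2(w)$ is empty. The other equality cases form a single family, whose first member $\bar3\bar2\bar1$ was noticed in \cite{reiner-roichman}. As usual, $\bar i$ stands for $-i$.

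\begin{theorem}
\label{thm:equality}
Let $w\in W(B_n)$ with $L_2(w)\neq\emptyset$. Then (\ref{eq:B}) is an equality if and only if
\[
w=\bar k\;\overline{k-1}\,\cdots\,\bar1\;(k{+}1)\cdots n
\]
for some $3\leq k\leq n$. In that case $\diam(G(w))=\binom{k+1}{4}$.
\end{theorem}

In type $D$, an example of Gaetz--Gao \cite[Section 4.2]{gaetz-gao} rules out any lower bound of the form $\varepsilon|L_2(w)|$ with $\varepsilon>0$. We show that one pattern of length two accounts for this failure. Let $N_{1\bar2}(w)$ be the number of pairs $1\le i<j\le n$ with $0<w(i)<-w(j)$. This number is at most $\frac12\ell(w)$.

\begin{theorem}
\label{thm:D}
Every $w\in W(D_n)$ satisfies
\[
\tfrac13\big(|L_2(w)|-N_{1\bar2}(w)\big)\leq\diam(G(w)).
\]
The constant $\frac13$ cannot be increased, and the coefficient $1$ of $N_{1\bar2}(w)$ cannot be decreased.
\end{theorem}

Together with \cite{gaetz-gao}, this gives a sharp lower bound in each classical type. The reduced words used in the proofs also yield an upper bound for permutations.

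\begin{theorem}
\label{thm:upper}
For $w\in S_n$, put $Q(w)=N_{4132}(w)+N_{4213}(w)+N_{3241}(w)+N_{2431}(w)$. Then
\[
\diam(G(w))\leq|L_2(w)|-N_{3412}(w)+\tfrac12Q(w)\leq\tfrac32|L_2(w)|.
\]
\end{theorem}

\begin{remark}
We do not prove the upper bounds conjectured by Reiner and Roichman. Theorem~\ref{thm:upper} gives their type $A$ bound when $Q(w)\leq 2N_{3412}(w)$. When $Q(w)=0$ it gives the stronger bound $|L_2(w)|-N_{3412}(w)$ conjectured in \cite[Section 3.3]{gaetz-gao}. To our knowledge, both conjectures are open in general.
\end{remark}

Section~\ref{sec:background} fixes conventions. In Section~\ref{sec:B} we construct four reduced words for each signed permutation and use them to prove Theorems~\ref{thm:B} and~\ref{thm:equality}. Theorem~\ref{thm:D} is deduced in Section~\ref{sec:D}, and Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}.

\section{Background}
\label{sec:background}

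\subsection{Galleries and separation sets}
The facts in this subsection are standard; see \cite{reiner-roichman} and \cite[Section 2]{gaetz-gao}. Let $\Phi$ be a root system with positive roots $\Phi^+$, simple roots $\alpha_i$, Weyl group $W$ and fundamental chamber $C$. The \emph{inversion set} of $w\in W$ is $I(w)=\{\alpha\in\Phi^+ : w\alpha\notin\Phi^+\}$. The hyperplanes orthogonal to these roots are the ones separating $C$ from $w^{-1}C$.

A reduced word $r=s_{i_1}\cdots s_{i_\ell}\in\Red(w)$ gives a minimal gallery $C,\,s_{i_\ell}C,\,s_{i_\ell}s_{i_{\ell-1}}C,\ldots,w^{-1}C$, and every minimal gallery from $C$ to $w^{-1}C$ arises in this way. The gallery crosses the hyperplanes of the inversions in the order
\[
\alpha_{i_\ell},\quad s_{i_\ell}\alpha_{i_{\ell-1}},\quad s_{i_\ell}s_{i_{\ell-1}}\alpha_{i_{\ell-2}},\quad\ldots.
\]
We say that $r$ \emph{lists} $I(w)$ in this order.

A \emph{rank-two subsystem} is the set $\Psi$ of all roots in a plane spanned by two roots $\alpha,\beta$. We write $\Psi=\langle\alpha,\beta\rangle$ and $\Psi^+=\Psi\cap\Phi^+$. Let $L_2(w)$ be the set of those $\Psi$ with $\Psi^+\subset I(w)$. For $\Psi\in L_2(w)$, every reduced word lists $\Psi^+$ in one of two orders, each the reverse of the other. So to see whether two words agree on $\Psi$ it is enough to compare them on any two roots of $\Psi^+$. The \emph{separation set} $L_2(r,r')$ consists of the $\Psi\in L_2(w)$ on which $r$ and $r'$ disagree.

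An edge of $G(w)$ reverses a block of consecutive roots of the form $\Psi^+$ with $\Psi\in L_2(w)$, and every such block gives an edge. Hence the distance $d$ in $G(w)$ satisfies
\begin{equation}
\label{eq:sep}
|L_2(r,r')|\leq d(r,r')\leq\diam(G(w)).
\end{equation}
The first inequality can be strict. A word $r$ for which it is an equality for all $r'$ is called \emph{$L_2$-accessible}.

\subsection{Signed permutations}
Write $[n]=\{1,\ldots,n\}$ and $e_{-i}=-e_i$. The group $W(B_n)$ consists of the permutations $w$ of $\pm[n]$ with $w(-x)=-w(x)$, acting by $we_x=e_{w(x)}$. Its fundamental chamber is $C=\{0<z_1<\cdots<z_n\}$.

For $x,y\in\pm[n]$ with $x\neq-y$, we write $\{x,y\}$ for the root proportional to $e_x+e_y$. Thus $\{x,x\}$ is a short root. The root $\{x,y\}$ is positive when $x+y>0$, and its \emph{support} is the set $\{|x|,|y|\}$. The support of a subsystem is the union of the supports of its roots. There are three kinds of rank-two subsystems:
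\begin{itemize}
\item type $B_2$, consisting of all roots supported within two given indices;
\item type $A_2$, with support of size three and one positive root on each pair of these indices;
\item type $A_1\times A_1$, spanned by two roots with disjoint supports, not both short.
\end{itemize}

The long roots form the root system $D_n$, whose Weyl group consists of the signed permutations with an even number of negative entries among $w(1),\ldots,w(n)$. Those with no negative entries form $S_n$. For permutations $p$ and $w$, the number of subsequences of $w(1)\cdots w(n)$ in the same relative order as $p$ is denoted $N_p(w)$.

\section{The signed permutation case}
\label{sec:B}

Following Gaetz--Gao \cite{gaetz-gao}, we bound the diameter by applying (\ref{eq:sep}) to distinguished words, and we count subsystems one pattern at a time. They use one pair of words for $w$ and the corresponding pair for $w^{-1}$. We arrange four words $r_1,r_2,r_3,r_4$ in a chain and use all three consecutive pairs, proving that
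\begin{equation}
\label{eq:three}
|L_2(r_1,r_2)|+|L_2(r_2,r_3)|+|L_2(r_3,r_4)|\geq|L_2(w)|.
\end{equation}
With a chain, a subsystem is missed on the left only if all four words agree on it. We will show that such subsystems are paid for by others with the same support which are counted two or three times.

\subsection{Four reduced words}
Fix $w\in W(B_n)$. For $x\in\pm[n]$ put $a(x)=x$ and $b(x)=-w(x)$. Then
\begin{equation}
\label{eq:inv}
\{x,y\}\in I(w)\iff a(x)+a(y)>0\ \text{ and }\ b(x)+b(y)>0.
\end{equation}
This condition treats $a$ and $b$ alike, and we use notation that does the same.

For $i\in[n]$ let $a_i=|a(i)|$ and $b_i=|b(i)|$. Let $i^a,i^b\in\{\pm i\}$ be the elements with $a(i^a)>0$ and $b(i^b)>0$. Call $i$ \emph{barred} if $w(i)<0$, that is, if $i^a=i^b$. Set $\eta_i=0$ if $i$ is barred and $\eta_i=1$ otherwise. We say that $i$ \emph{dominates} $j$ if $a_i>a_j$ and $b_i>b_j$.

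For an inversion $\alpha=\{x,y\}$ define
\[
a^+(\alpha)=\max(a(x),a(y)),\qquad a^-(\alpha)=\max(0,-a(x),-a(y)),
\]
and define $b^+(\alpha)$ and $b^-(\alpha)$ in the same way. By (\ref{eq:inv}), $a^+(\alpha)$ and $b^+(\alpha)$ are the largest values of $a_i$ and $b_i$ on the support of $\alpha$. We call $(a^-(\alpha),b^-(\alpha))$ the \emph{defect} of $\alpha$. For $i\neq j$, let $I(i,j)$ be the set of inversions with support $\{i,j\}$.

\begin{lemma}
\label{lem:inversions}
Let $i,j\in[n]$ be distinct.
\begin{itemize}
\item[(a)] The root $\{i,i\}$ is an inversion if and only if $i$ is barred. Its defect is then $(0,0)$.
\item[(b)] If $a_i>a_j$ and $b_j>b_i$, then $I(i,j)$ consists of the single root $\{i^a,j^b\}$, whose defect is $(\eta_ja_j,\eta_ib_i)$.
\item[(c)] Suppose $i$ dominates $j$. If $i$ is unbarred, then $I(i,j)$ is empty. If $i$ is barred, then $I(i,j)$ consists of the two roots $\{i,\pm j\}$, and their defects are
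\[
(0,0),\ (a_j,b_j)\ \text{ if $j$ is barred};\qquad (0,b_j),\ (a_j,0)\ \text{ if $j$ is unbarred}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
In each of the two sums in (\ref{eq:inv}), the sign is that of a term of largest absolute value. This determines the inversions. The defects follow because $a(j^b)$ and $b(j^a)$ are negative exactly when $j$ is unbarred.
\end{proof}

For an odd increasing function $\varphi$ on $\pm[n]$ and an inversion $\alpha=\{x,y\}$, write $\varphi^a(\alpha)=\varphi(a(x))+\varphi(a(y))$ and $\varphi^b(\alpha)=\varphi(b(x))+\varphi(b(y))$. Both are positive. We will use the functions
\[
g_T(x)=\sgn(x)\,T^{|x|},\qquad h_T(x)=\sgn(x)\,(1-T^{-|x|})\qquad(T\geq10),
\]
and we abbreviate $g_{10}$ to $g$. The words below come from straight lines, so they are coherent monotone paths in the sense of Billera--Sturmfels \cite{billera-sturmfels}.

\begin{prop}
\label{prop:words}
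There are $r_1,r_2,r_3,r_4\in\Red(w)$ which list $I(w)$ as follows:
\begin{itemize}
\item $r_1$ by decreasing $b^+$;
\item $r_2$ by increasing $b^-$, and for equal $b^-$ by increasing $g^a$;
\item $r_3$ by decreasing $a^-$, and for equal $a^-$ by decreasing $g^b$;
\item $r_4$ by increasing $a^+$.
\end{itemize}
In particular, ties in $b^-$ are listed in $r_2$ by increasing $a^+$, and ties in $a^-$ are listed in $r_3$ by decreasing $b^+$.
\end{prop}
\begin{proof}
Let $\varphi,\psi$ be odd and strictly increasing. The point $p=(\varphi(i))_{i\in[n]}$ lies in $C$, and $q=(\psi(w(i)))_{i\in[n]}$ lies in $w^{-1}C$. The segment $(1-\tau)p+\tau q$ meets the hyperplane of $\alpha\in I(w)$ when
\[
\frac{\tau}{1-\tau}=\frac{\varphi^a(\alpha)}{\psi^b(\alpha)}.
\]
After a small generic perturbation of $p$ and $q$, the segment traces a minimal gallery. So some reduced word lists $I(w)$ in weakly increasing order of this ratio.

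We have $\frac{9}{10}T^{a^+(\alpha)}\leq g_T^a(\alpha)\leq2T^{a^+(\alpha)}$. As $T\to\infty$, the quantity $h_T^a(\alpha)$ tends to $2$ if $a^-(\alpha)=0$ and is asymptotic to $T^{-a^-(\alpha)}$ otherwise. The same estimates hold for $b$. For large $T$, the choices
\[
(\varphi,\psi)=(g,g_T),\quad(g,h_T),\quad(h_T,g),\quad(g_T,g)
\]
therefore give $r_1,r_2,r_3,r_4$ respectively. The last assertion follows from the first estimate with $T=10$.
\end{proof}

We fix such words for the rest of the paper. When $w\in S_n$, the words $r_1$ and $r_2$ are the two words of \cite[Section 3]{gaetz-gao}.

\subsection{Reiner and Roichman's conjecture}
For $\Psi\in L_2(w)$, let $m(\Psi)$ be the number of $t\in\{1,2,3\}$ with $\Psi\in L_2(r_t,r_{t+1})$. Note that $m(\Psi)$ is odd exactly when $r_1$ and $r_4$ disagree on $\Psi$. We say that $\Psi$ \emph{contributes} $m(\Psi)-1$. For $J\subset[n]$, let $E(J)$ be the total contribution of the members of $L_2(w)$ with support $J$. The left side of (\ref{eq:three}) minus the right side equals $\sum_JE(J)$, so it suffices to show that $E(J)\geq0$ whenever $2\leq|J|\leq4$.

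Given $J$, let $u\in J$ be the index with $b_u$ largest and $v\in J$ the index with $a_v$ largest.

\begin{lemma}
\label{lem:same}
If $u=v$, then $m(\Psi)$ is odd for every $\Psi\in L_2(w)$ with support $J$. If $|J|=2$ and $u\neq v$, there is no such $\Psi$. In both cases $E(J)\geq0$.
\end{lemma}
\begin{proof}
Suppose $u=v$. Each kind of subsystem has a positive root $\alpha$ whose support contains $u$ and a positive root $\beta$ whose support does not. Then $a^+(\alpha)>a^+(\beta)$ and $b^+(\alpha)>b^+(\beta)$, so $r_1$ lists $\alpha$ first and $r_4$ lists $\beta$ first. If $|J|=2$ and $u\neq v$, then $|I(u,v)|=1$, whereas a subsystem of type $B_2$ has two long positive roots.
\end{proof}

Now assume $u\neq v$. By Lemma~\ref{lem:inversions}(b), the only element of $I(u,v)$ is
\[
\gamma=\{v^a,u^b\},\qquad\text{with defect }(\eta_ua_u,\eta_vb_v).
\]
For inversions $\alpha,\beta$ we write $\alpha\preceq\beta$ if $b^-(\alpha)\leq b^-(\beta)$ and $a^-(\alpha)\geq a^-(\beta)$.

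\begin{lemma}
\label{lem:criteria}
Let $\Psi\in L_2(w)$ have support $J$, with $u\neq v$.
\begin{itemize}
\item[(a)] Suppose $\Psi^+=\{\gamma,\delta\}$. Then $m(\Psi)$ is odd. If $a^-(\delta)\leq a^-(\gamma)$ and $b^-(\delta)\leq b^-(\gamma)$, then $m(\Psi)=3$.
\item[(b)] Suppose $\alpha,\beta\in\Psi^+$, where the support of $\alpha$ contains $u$ but not $v$, and that of $\beta$ contains $v$ but not $u$. Then $m(\Psi)=0$ if $\alpha\preceq\beta$, and $m(\Psi)=2$ otherwise.
\end{itemize}
\end{lemma}
\begin{proof}
In (a) we have $a^+(\gamma)>a^+(\delta)$ and $b^+(\gamma)>b^+(\delta)$. So $r_1$ lists $\gamma$ first and $r_4$ lists $\delta$ first. Under the stated inequalities, $r_2$ lists $\delta$ first and $r_3$ lists $\gamma$ first.

In (b) we have $b^+(\alpha)>b^+(\beta)$ and $a^+(\alpha)<a^+(\beta)$, so $r_1$ and $r_4$ both list $\alpha$ first. The word $r_2$ does so if and only if $b^-(\alpha)\leq b^-(\beta)$, and $r_3$ does so if and only if $a^-(\alpha)\geq a^-(\beta)$.
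\end{proof}

The next two proofs use only (\ref{eq:inv}) and Lemmas~\ref{lem:inversions} and~\ref{lem:criteria}. These statements are unchanged if we exchange $a$ with $b$, $u$ with $v$, and $\alpha$ with $\beta$. This exchange is what we mean by symmetry.

\begin{prop}
\label{prop:three}
Let $J=\{u,v,i\}$ have size three. Then $E(J)\geq0$, and the subsystems of type $A_2$ alone have nonnegative total contribution. Moreover:
\begin{itemize}
\item[(i)] If $E(J)=0$ and $i$ is barred, then $u$ and $v$ are barred.
\item[(ii)] Suppose $E(J)=0$ and $i$ is unbarred. If $u$ is barred then $v$ dominates $i$, and if $v$ is barred then $u$ dominates $i$.
\item[(iii)] If some $\Psi\in L_2(w)$ with support $J$ has $m(\Psi)=0$, then $J$ contains at least two barred indices.
\end{itemize}
\end{prop}
\begin{proof}
We divide the members of $L_2(w)$ with support $J$ into four groups.

\emph{Group 1:} the subsystem $\langle\gamma,\{i,i\}\rangle$. It is present exactly when $i$ is barred, and it then contributes $2$ by Lemma~\ref{lem:criteria}(a).

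\emph{Group 2:} the subsystems $\langle\{u,u\},\beta\rangle$ with $\beta\in I(v,i)$. The group is empty unless $u$ is barred, so assume that it is. By Lemma~\ref{lem:criteria}(b), such a subsystem contributes $-1$ if $a^-(\beta)=0$ and $1$ otherwise. If $v$ dominates $i$, then either $I(v,i)$ is empty, or $v$ is barred and exactly one of its two elements has $a^-=0$. The total is then $0$. If $v$ does not dominate $i$, there is a single $\beta$, with $a^-(\beta)=\eta_ia_i$. The total is then $-1$ if $i$ is barred and $1$ if it is not.

\emph{Group 3:} the subsystems $\langle\alpha,\{v,v\}\rangle$ with $\alpha\in I(u,i)$. This group is symmetric to Group 2.

\emph{Group 4:} the subsystems of type $A_2$. The positive roots of such a subsystem are $\gamma$, an element $\alpha$ of $I(u,i)$, and an element $\beta$ of $I(v,i)$. Since $\alpha$ contains $u^b$, $\beta$ contains $v^a$, and the three roots are coplanar, we have
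\[
\alpha=\{u^b,x\},\qquad\beta=\{v^a,-x\}\qquad\text{for some }x\in\{\pm i\}.
\]
In particular there are at most two such subsystems. If $b(x)<0$, then $b^-(\alpha)=b_i$. In this case $b(-x)=b_i$, so $b^-(\beta)<b_i$ by (\ref{eq:inv}), and the subsystem contributes $1$. By symmetry it also contributes $1$ if $a(-x)<0$.

A negative contribution thus requires $b(x)>0$ and $a(x)<0$. Applying (\ref{eq:inv}) to $\alpha$ then gives $a(u^b)>a_i$, so $u$ is barred and dominates $i$. Likewise $v$ is barred and dominates $i$. By Lemma~\ref{lem:inversions}(c), the subsystem with $-x$ in place of $x$ also belongs to $L_2(w)$, and it contributes $1$ because $b(-x)<0$. Hence Group 4 has nonnegative total.

If $i$ is barred, then $E(J)\geq2-1-1=0$, and equality requires Groups 2 and 3 to be nonempty. This gives (i). If $i$ is unbarred, every group has nonnegative total, and Groups 2 and 3 give (ii). Finally, in each negative contribution found above, two of the three indices are barred, which gives (iii).
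\end{proof}

\begin{prop}
\label{prop:four}
Let $|J|=4$ and $u\neq v$. Then $E(J)\geq0$. If $E(J)=0$ and some $\Psi\in L_2(w)$ with support $J$ has $m(\Psi)=0$, then $J$ contains a barred index.
\end{prop}
\begin{proof}
For each of the two ways of writing $J\setminus\{u,v\}$ as an ordered pair $(i,j)$, let $E_{ij}$ be the total contribution of the subsystems $\langle\alpha,\beta\rangle$ with $\alpha\in I(u,i)$ and $\beta\in I(v,j)$. Each of these contributes $-1$ if $\alpha\preceq\beta$ and $1$ otherwise. The remaining subsystems have the form $\langle\gamma,\delta\rangle$ and contribute $0$ or $2$. Writing $E_0$ for their total, we have
\[
E(J)=E_0+E_{ij}+E_{ji},\qquad E_0\geq0.
\]
Suppose that $E_{ij}<0$. In particular $I(u,i)$ and $I(v,j)$ are nonempty. There are four cases.

\emph{Case 1: $u$ dominates $i$ and $v$ dominates $j$.} Then $u$ and $v$ are barred, and there are four pairs $(\alpha,\beta)$. The relation $\alpha\preceq\beta$ fails for the pair with $b^-(\alpha)=b_i$ and $b^-(\beta)=0$. It also fails for the pair with $a^-(\alpha)=0$ and $a^-(\beta)=a_j$. Since $E_{ij}<0$, these two pairs coincide, which by Lemma~\ref{lem:inversions}(c) means that $i$ and $j$ are unbarred. The four pairs are then as follows:
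\[
\begin{array}{c|c|c}
\text{defect of }\alpha&\text{defect of }\beta&\alpha\preceq\beta\\\hline
(0,b_i)&(a_j,0)&\text{never}\\
(a_i,0)&(0,b_j)&\text{always}\\
(0,b_i)&(0,b_j)&\text{if and only if }b_i<b_j\\
(a_i,0)&(a_j,0)&\text{if and only if }a_i>a_j
\end{array}
\]
So $b_i<b_j$, $a_i>a_j$ and $E_{ij}=-2$. Now $a_j<a_i<a_u$ and $b_i<b_j<b_v$, so $u$ dominates $j$ and $v$ dominates $i$. The same table with $i$ and $j$ exchanged gives $E_{ji}=2$. Hence $E(J)\geq0$.

\emph{Case 2: $u$ does not dominate $i$, and $v$ dominates $j$.} Then $a_i>a_u$ and $v$ is barred. There is one $\alpha$, with defect $(\eta_ua_u,\eta_ib_i)$, and there are two roots $\beta$. Both must satisfy $\alpha\preceq\beta$, and $E_{ij}=-2$. One of them has $b^-(\beta)=0$, so $i$ is barred. One of them has $a^-(\beta)=a_j$, so $u$ is unbarred and $a_j<a_u$. Thus the unbarred index $u$ dominates $j$, which gives $I(u,j)=\emptyset$ and $E_{ji}=0$.

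The root $\delta=\{i^a,j^b\}$ is an inversion, because $a_i>a_j$ and both of its $b$-values are positive. It has $a^-(\delta)\leq a_j<a_u=a^-(\gamma)$ and $b^-(\delta)=0$. Lemma~\ref{lem:criteria}(a) gives $E_0\geq2$, so $E(J)\geq0$.

\emph{Case 3: $u$ dominates $i$, and $v$ does not dominate $j$.} This is symmetric to Case 2.

\emph{Case 4: $u$ does not dominate $i$, and $v$ does not dominate $j$.} Then $a_i>a_u$ and $b_j>b_v$. There is one pair $(\alpha,\beta)$, with defects $(\eta_ua_u,\eta_ib_i)$ and $(\eta_ja_j,\eta_vb_v)$. So $E_{ij}=-1$, and $\alpha\preceq\beta$ says that
\begin{equation}
\label{eq:case4}
\eta_ja_j\leq\eta_ua_u\qquad\text{and}\qquad\eta_ib_i\leq\eta_vb_v.
\end{equation}
Again put $\delta=\{i^a,j^b\}$. Its $a$-values have sum at least $a_i-\eta_ja_j\geq a_i-a_u>0$, and by symmetry its $b$-values have positive sum. So $\delta$ is an inversion, with defect $(\eta_ja_j,\eta_ib_i)$. By (\ref{eq:case4}) and Lemma~\ref{lem:criteria}(a), $E_0\geq2$.

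If either ordering of $J\setminus\{u,v\}$ has a negative total and falls under one of Cases 1--3, we have shown that $E(J)\geq0$. Otherwise $E_{ij},E_{ji}\geq-1$, and $E_0\geq2$ as soon as one of them is negative. So $E(J)\geq0$ in all cases.

For the last assertion, suppose that $J$ has no barred index and that $m(\langle\alpha,\beta\rangle)=0$ with $\alpha\in I(u,i)$ and $\beta\in I(v,j)$. Then we are in Case 4, and (\ref{eq:case4}) shows that $u$ dominates $j$. Hence $E_{ji}=0$ and $E(J)\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Lemma~\ref{lem:same} and Propositions~\ref{prop:three} and~\ref{prop:four} show that $E(J)\geq0$ for all $J$. By (\ref{eq:sep}),
\begin{equation}
\label{eq:chain}
3\diam(G(w))\geq\sum_{t=1}^3|L_2(r_t,r_{t+1})|=|L_2(w)|+\sum_JE(J)\geq|L_2(w)|.\qedhere
\end{equation}
\end{proof}

\subsection{The equality cases}
Write $\sigma_k=\bar k\,\overline{k-1}\cdots\bar1\,(k{+}1)\cdots n$.

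\begin{prop}
\label{prop:staircase}
We have $|L_2(\sigma_k)|=3\binom{k+1}{4}$ and $\diam(G(\sigma_k))=\binom{k+1}4$.
\end{prop}
\begin{proof}
The inversions are the roots $\{i,j\}$ with $1\leq i\leq j\leq k$. Every subsystem of type $A_2$ or $B_2$ has a positive root $e_j-e_i$, so $L_2(\sigma_k)$ contains only subsystems of type $A_1\times A_1$. There are $3\binom k4+3\binom k3=3\binom{k+1}4$ of them.

Since $G(\sigma_k)$ is connected, two inversions that are listed in different orders by two words must span a member of $L_2(\sigma_k)$. If $r\neq r'$, some two inversions that are consecutive in $r$ occur in the opposite order in $r'$, and we may exchange them by a commutation. By induction, $d(r,r')=|L_2(r,r')|$.

Inversions that share an index are listed in the same order by all words. Looking at $r_4$ and $r_1$, we see that $\{i,j\}$ always precedes $\{i,j+1\}$ for $j<k$, and always precedes $\{i+1,j\}$ for $i<j$. By transitivity, $\{i,j\}$ always precedes any other inversion $\{i',j'\}$ with $i\leq i'\leq j'$ and $j\leq j'$. So only the pairs with $i<i'\leq j'<j$ can change order, and there are $\binom k4+\binom k3$ of these. Thus $\diam(G(\sigma_k))\leq\binom{k+1}4$, and Theorem~\ref{thm:B} gives equality.
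\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
One direction is Proposition~\ref{prop:staircase}. For the other, suppose that $3\diam(G(w))=|L_2(w)|>0$. By (\ref{eq:chain}), $E(J)=0$ for every $J$, and $|L_2(r_1,r_2)|=\diam(G(w))$.

No barred index $j$ dominates a barred index $i$. Otherwise the subsystem of type $B_2$ on $J=\{i,j\}$ would lie in $L_2(w)$. The words $r_1,r_3$ list $\{j,j\}$ before $\{i,i\}$, while $r_2,r_4$ do the opposite, so we would have $E(J)=2$.

\emph{Case 1: there is at most one barred index.} We claim that no $\Psi\in L_2(w)$ has $m(\Psi)=0$. Suppose that one does, and let $J$ be its support. By Lemma~\ref{lem:same} and Propositions~\ref{prop:three}(iii) and~\ref{prop:four}, we have $|J|=4$ and $u\neq v$, and $J$ contains the barred index $z$. One of the two positive roots of $\Psi$ has support $\{p,q\}$ not containing $z$. Since $m(\Psi)$ is even, one of $p,q$ is $u$ or $v$. Both are unbarred, so neither dominates the other.

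Now apply Proposition~\ref{prop:three} to $\{z,p,q\}$. Part (i) rules out that $z$ has neither the largest $a$-value nor the largest $b$-value of the three. Part (ii) rules out that it has exactly one of them. So $z$ dominates both $p$ and $q$, contradicting the choice of $u$ and $v$ in $J$. This proves the claim.

Since every $E(J)$ is zero, it follows that $m(\Psi)=1$ for all $\Psi$. Then $L_2(r_1,r_4)=L_2(w)$, so $\diam(G(w))\geq|L_2(w)|$, a contradiction.

\emph{Case 2: there are $k\geq2$ barred indices.} Let $i,j$ be barred and let $p$ be unbarred. Recall that neither of $i,j$ dominates the other. By Proposition~\ref{prop:three}(i), $p$ cannot have exactly one of the largest $a$-value and the largest $b$-value in $\{i,j,p\}$. If it has neither, part (ii) shows that both $i$ and $j$ dominate $p$. So each unbarred index either dominates all barred indices or is dominated by all of them. Call it \emph{high} or \emph{low} accordingly. Applying part (i) to two high indices and a barred index shows that, of any two high indices, one dominates the other.

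If there are no low indices, these facts say that $w=\sigma_k$. We have $k\geq3$ because $L_2(w)\neq\emptyset$.

Suppose instead that low indices exist. Let $p$ be the largest, and let $i<j$ be the two smallest barred indices. By Lemma~\ref{lem:inversions}, the inversions with $b^-=0$ are the roots $\{x,y\}$ with $x,y$ barred and the roots $\{x,-q\}$ with $x$ barred and $q$ low. The word $r_2$ begins with these, in increasing order of $g^a$. So in $r_2$ the root $\{i,i\}$ is immediately followed by $\{j,-p\}$. These two roots span a subsystem of type $A_1\times A_1$, and exchanging them gives another word $r'\in\Red(w)$. Since $j$ does not dominate $i$, we have $b_i>b_j$, so $r_1$ also lists $\{i,i\}$ before $\{j,-p\}$. Therefore
\[
|L_2(r_1,r')|=|L_2(r_1,r_2)|+1>\diam(G(w)),
\]
contradicting (\ref{eq:sep}).
\end{proof}

\section{Lower bounds in type $D_n$}
\label{sec:D}

In this section $I(w)$, $L_2(w)$ and $G(w)$ refer to the root system $D_n$. The inversions of $w\in W(D_n)$ are its long inversions as an element of $W(B_n)$. Each pair counted by $N_{1\bar2}(w)$ gives two inversions $e_j\pm e_i$, which explains the bound $N_{1\bar2}(w)\leq\frac12\ell(w)$. We begin with the two examples that show sharpness.

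\begin{ex}
\label{ex:D1}
For even $k\geq4$, the element $\sigma_k$ lies in $W(D_n)$, and $N_{1\bar2}(\sigma_k)=0$. Its inversions are the roots $\{i,j\}$ with $1\le i<j\leq k$, so $|L_2(\sigma_k)|=3\binom k4$. As in Proposition~\ref{prop:staircase}, distances equal the sizes of separation sets, and only the pairs $\{i,j\},\{i',j'\}$ with $i<i'<j'<j$ can change order. Hence $\diam(G(\sigma_k))\leq\binom k4$.
\end{ex}

\begin{ex}[Gaetz--Gao {\cite[Section 4.2]{gaetz-gao}}]
\label{ex:D2}
The element $w=\bar1\,2\,3\cdots(n{-}1)\,\bar n$ has exactly two reduced words, and $|L_2(w)|=n-1$. Here $\diam(G(w))=1$ and $N_{1\bar2}(w)=n-2$.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The four segments in the proof of Proposition~\ref{prop:words} also trace minimal galleries in the arrangement of type $D_n$. These give four vertices of $G(w)$, which list the long inversions in the same orders as $r_1,\ldots,r_4$. Define $m(\Psi)$ using these words.

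A rank-two subsystem of $D_n$ is of type $A_2$, or has support of size four, or has positive roots $e_j\pm e_i$ for some $i<j$. Subsystems of the first two kinds are also rank-two subsystems of $B_n$, with the same values of $m$. Their total contribution is nonnegative by Lemma~\ref{lem:same} and Propositions~\ref{prop:three} and~\ref{prop:four}.

A subsystem of the third kind lies in $L_2(w)$ exactly when $j$ is barred and dominates $i$. If $i$ is barred too, then $r_1$ and $r_4$ list the four positive roots supported within $\{i,j\}$ in opposite orders by Lemma~\ref{lem:same}, so $m\geq1$. If $i$ is unbarred, the pair $(i,j)$ is counted by $N_{1\bar2}(w)$, and the subsystem contributes at least $-1$. Thus
\[
3\diam(G(w))\geq\sum_{\Psi\in L_2(w)}m(\Psi)\geq|L_2(w)|-N_{1\bar2}(w).
\]
Example~\ref{ex:D1} attains equality with $N_{1\bar2}(w)=0$ and $L_2(w)\neq\emptyset$. Letting $n\to\infty$ in Example~\ref{ex:D2} shows that the coefficient of $N_{1\bar2}(w)$ cannot be decreased.
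\end{proof}

\section{Upper bounds in type $A$}
\label{sec:upper}

Let $w\in S_n$ and $s_i=(i,i+1)$. Read from right to left, a reduced word sorts $w$ by adjacent swaps, and it lists the inversion $e_j-e_i$ when the entries $w(i)$ and $w(j)$ are swapped. This inversion has
\[
b^+=w(i),\qquad b^-=w(j),\qquad a^-=i,\qquad a^+=j.
\]
So $r_1$ moves the entry $n$ to its place, then $n-1$, and so on, while $r_2$ does the same with $1,2,\ldots$. The words $r_4$ and $r_3$ are the reversals of the words $r_1$ and $r_2$ of $w^{-1}$.

One accessible word gives the bound $2|L_2(w)|$ by the triangle inequality. Reiner and Roichman \cite[Proposition 3.12]{reiner-roichman} treat the longest element by averaging over two accessible words, and we will average over four. The following lemma is not new; see \cite{assaf,reiner-roichman}. We include the short proof.

\begin{lemma}
\label{lem:accessible}
For $w\in S_n$, each of $r_1,r_2,r_3,r_4$ is $L_2$-accessible.
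\end{lemma}
\begin{proof}
Conjugation by the longest element and reversal of words induce graph isomorphisms that preserve the sizes of separation sets. So it suffices to treat $r_1$. We show by induction on $n$ that each $r\neq r_1$ has a neighbor $r'$ with $|L_2(r',r_1)|=|L_2(r,r_1)|-1$.

Write the swaps of $r$ in the order in which they are performed. If all the swaps involving the entry $n$ come first, delete them and apply induction. Otherwise, the last maximal run of swaps involving $n$ is $s_js_{j+1}\cdots s_{n-1}$ for some $j$, and it is preceded by a swap $s_i$ with $i\notin\{j-1,j\}$. If $i=j+1$, replace $s_{j+1}s_js_{j+1}$ by $s_js_{j+1}s_j$. If not, replace $s_is_j$ by $s_js_i$. In both cases a swap involving $n$ moves ahead of one that does not involve $n$, so the reversed subsystem now agrees with $r_1$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tabular}{|c|c|c|c|r|}
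\hline
Pattern $p$ & $43,\ 21$ & $42,\ 31$ & $41,\ 32$ & $c_p$\\\hline
$4321$ & $1,4$ & $1,4$ & $1,2$ & $0$\\
$4312$ & & $1$ & $1,2,4$ & $0$\\
$4231$ & $1,4$ & $1,4$ & & $0$\\
$4213$ & $1$ & & & $1$\\
$4132$ & & & $1,2,4$ & $1$\\
$3421$ & & $1,3,4$ & $1,2,3$ & $0$\\
$3412$ & & $1,3$ & $1,2,3,4$ & $-2$\\
$3241$ & & & $1,2,3$ & $1$\\
$3142$ & & $1,3$ & & $0$\\
$2431$ & $1,3,4$ & & & $1$\\
$2413$ & $1,3$ & & & $0$\\
$2143$ & $1,3$ & & & $0$\\\hline
\end{tabular}
\caption{The patterns containing two disjoint inversions, each inversion being named by its two entries. A cell gives the $t$ for which $r_t$ lists the inversion containing $4$ first. It is blank if the two inversions are not both present.}
\label{fig:patterns}
\end{figure}

\begin{prop}
\label{prop:average}
Every $r\in\Red(w)$ satisfies
\[
\sum_{t=1}^4|L_2(r,r_t)|\leq2|L_2(w)|-2N_{3412}(w)+Q(w).
\]
\end{prop}
\begin{proof}
For $\Psi\in L_2(w)$, let $f(\Psi)$ be the number of $t$ with $\Psi\in L_2(r,r_t)$. We must bound $\sum_\Psi(f(\Psi)-2)$. If the four words split evenly on $\Psi$, then $f(\Psi)=2$. If they split three to one, then $f(\Psi)=3$ when $r$ agrees with the single word, and $f(\Psi)=1$ otherwise.

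Subsystems of type $A_2$ are occurrences of $321$. On these $r_1,r_4$ list $32$ before $21$ and $r_2,r_3$ do the opposite, so $f=2$. Subsystems of type $A_1\times A_1$ lie in occurrences of the twelve patterns of Figure~\ref{fig:patterns}, whose cells are read off from Proposition~\ref{prop:words}. We claim that, on an occurrence of $p$, the sum of $f-2$ over these subsystems is at most the number $c_p$ in the last column. This is immediate from the figure except for $4312$, $3421$ and $3412$.

Write $\alpha<\beta$ if $r$ lists $\alpha$ before $\beta$. An entry that passes two entries which never swap with each other must pass the nearer one first.
\begin{itemize}
\item In $4312$ this gives $41<42$ and $31<32$. If both subsystems had $f=3$, we would have $42<31$ and $32<41$, which closes a cycle. So one of them has $f=1$.
\item In $3421$ it gives $41<31$ and $42<32$. If both subsystems had $f=3$, we would have $31<42$ and $32<41$, which again closes a cycle.
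\item In $3412$ it gives $41<42<32$. So $f=0$ on $\langle41,32\rangle$, while $f=2$ on the other subsystem.
\end{itemize}
Summing over all occurrences gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For $r,r'\in\Red(w)$, the triangle inequality, Lemma~\ref{lem:accessible} and Proposition~\ref{prop:average} give
\[
4\,d(r,r')\leq\sum_{t=1}^4\big(|L_2(r,r_t)|+|L_2(r',r_t)|\big)\leq4|L_2(w)|-4N_{3412}(w)+2Q(w).
\]
Each occurrence counted by $Q(w)$ is the support of a member of $L_2(w)$, so $Q(w)\leq|L_2(w)|$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{assaf}
Sami Assaf.
\newblock An inversion statistic for reduced words.
\newblock {\em Adv. in Appl. Math.}, 107:1--21, 2019.

\bibitem{billera-sturmfels}
Louis~J. Billera and Bernd Sturmfels.
\newblock Fiber polytopes.
\newblock {\em Ann. of Math. (2)}, 135(3):527--549, 1992.

\bibitem{dahlberg-kim}
Samantha Dahlberg and Younghwan Kim.
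\newblock Diameters of graphs on reduced words of 12 and 21-inflations.
\newblock arXiv:2010.15758, 2020.

\bibitem{dehornoy-autord}
Patrick Dehornoy and Marc Autord.
\newblock On the distance between the expressions of a permutation.
\newblock {\em European J. Combin.}, 31(7):1829--1846, 2010.

\bibitem{gaetz-gao}
Christian Gaetz and Yibo Gao.
\newblock Diameters of graphs of reduced words and rank-two root subsystems.
\newblock {\em Proc. Amer. Math. Soc.}, 150:3283--3296, 2022. arXiv:2105.08762.

\bibitem{reiner-roichman}
Victor Reiner and Yuval Roichman.
\newblock Diameter of graphs of reduced words and galleries.
\newblock {\em Trans. Amer. Math. Soc.}, 365(5):2779--2802, 2013.

\bibitem{tits}
Jacques Tits.
\newblock Le probl\`eme des mots dans les groupes de Coxeter.
\newblock In {\em Symposia Mathematica (INDAM, Rome, 1967/68), Vol.~1}, pages 175--185. Academic Press, London, 1969.

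\end{thebibliography}
\end{document}
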